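\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{nnumthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\FA}{\mathfrak A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{Short proofs of the cleanness theorems for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47C15, Secondary 16U99, 46L10}
\keywords{Von Neumann algebras; Clean rings; Strongly clean rings; Idempotents}

\begin{abstract}
An element of a unital ring is \textit{clean} if it differs from an invertible element by an idempotent, and \textit{strongly clean} if the idempotent can be chosen to commute with it. In response to a question of T.~Y.~Lam, Cui, Huang, Wu, Yuan and Zhang determined the strongly clean von Neumann algebras and showed that finite von Neumann algebras and separable infinite factors are clean. Cui, Ma and Yuan recently extended cleanness to all von Neumann algebras. We give simpler proofs. The classification follows from one inequality and a compactness argument. Cleanness follows by subtracting an idempotent that leaves a triangular $2\times2$ matrix. A second choice of the idempotent recovers the optimal bound $2$ for the inverse.
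\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's regular rings, and more generally Warfield's exchange rings \cite{W72}, are rings with a large supply of idempotents. While studying how idempotents lift in such rings, Nicholson \cite{N77} found an additive condition that implies the exchange property. He later related its commuting version to Fitting's lemma \cite{N99}.

\begin{definition}
An element $T$ of a unital ring is \textit{clean} if $T-P$ is invertible for some idempotent $P$, and \textit{strongly clean} if such a $P$ can be found with $PT=TP$. The ring is (strongly) clean if all its elements are.
\end{definition}

Ara, Goodearl, O'Meara and Pardo \cite[Theorem 7.2]{AGOP98} identified the unital C$^*$-algebras with the exchange property as those of real rank zero. This class contains the von Neumann algebras, and in 2005 Lam raised the following problem (see \cite[Introduction]{V10}).

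\begin{question}\label{ques:Lam}
Determine the von Neumann algebras whose underlying rings are clean.
\end{question}

Va\v{s} \cite{V10} obtained partial results and brought the involution into the problem. A $*$-ring is called \textit{$*$-clean}, or \textit{strongly $*$-clean}, if the idempotent in the corresponding definition can always be taken to be a projection.

Cui, Huang, Wu, Yuan and Zhang \cite{CHWYZ22} then proved three main theorems. We reprove all three in full. The first is the following classification.

\begin{theorem}[{\cite[Theorem 1.1]{CHWYZ22}}]\label{thm:strong}
For a von Neumann algebra $\FA$ the following hold.
\begin{enumerate}
\item $\FA$ is strongly clean precisely when it is a direct sum of finitely many algebras of types $I_{n_1},\dots,I_{n_k}$, with every $n_i$ finite.
\item $\FA$ is strongly $*$-clean precisely when it is abelian.
\end{enumerate}
\end{theorem}

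The only earlier proof of (1) that we know is the original one. For necessity, it analyses the idempotents commuting with a shift and with a tensor product of shifts, and transfers the second analysis to type II$_1$ algebras by a unitary equivalence. For sufficiency, it derives uniform resolvent estimates from Schur's triangularization theorem. We replace the first part by a two-line inequality that serves for all types, and the second by compactness.

The other two theorems of \cite{CHWYZ22} state that finite von Neumann algebras are clean with $\|(T-P)^{-1}\|\le4$, and that separable infinite factors are clean. Their proofs rest on Halmos' two projections theorem, comparison of projections and, in the infinite case, operators compact relative to the algebra. Recently Cui, Ma and Yuan \cite{CMY26} settled Question \ref{ques:Lam} by showing that every unital C$^*$-algebra of real rank zero is clean. Their Proposition 2.3 gives the next two statements, which contain Theorems 1.2 and 1.3 of \cite{CHWYZ22}.

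\begin{theorem}\label{thm:clean}
All von Neumann algebras are clean.
\end{theorem}

\begin{theorem}\label{thm:bound}
For each element $T$ of a von Neumann algebra, some idempotent $P$ in the algebra makes $T-P$ invertible with $\|(T-P)^{-1}\|\le2$.
\end{theorem}

The proof in \cite{CMY26} is the simplest earlier one that we know. It cuts the spectrum of $\RE T$ at $1/2$ by projections $E$ and $F=I-E$, and takes $P=E+E(T-T^*)F$. It then multiplies $T-P$ by the symmetry $F-E$ and checks that the off-diagonal entries cancel in the real part of the product. We keep this choice of $E$, which is the key idea of that proof, and observe that Theorem \ref{thm:clean} needs neither the correction by $T^*$, nor the symmetry, nor the cancellation. With
\[
P=E+FTE,
\]
the operator $T-P$ is triangular with invertible diagonal. The idempotents we use belong to a family already considered in \cite[Proposition 3.3]{CHWYZ22}, where $E$ is only assumed to make the first diagonal entry invertible. Reducing cleanness to two corners by block elimination goes back to Han and Nicholson \cite{HN01}.

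The gain is therefore substantial for Theorem \ref{thm:strong}, and smaller for Theorem \ref{thm:clean}, whose proof in \cite{CMY26} is already short. Theorem \ref{thm:bound} takes one further matrix identity. That argument is much simpler than the one in \cite{CHWYZ22} and differs from the one in \cite{CMY26}, but we do not claim that it is simpler than the latter.

Section \ref{sec:strong} contains the proof of Theorem \ref{thm:strong}. Section \ref{sec:aux} recalls some elementary facts, from which Theorems \ref{thm:clean} and \ref{thm:bound} are deduced in Section \ref{sec:clean}, independently of Section \ref{sec:strong}. Section \ref{sec:remarks} has two remarks and a question. We use only textbook results, for which our reference is \cite{KR97}. Throughout, $\FA$ is a von Neumann algebra on a Hilbert space $\CH$ of arbitrary dimension, and $\RE T=(T+T^*)/2$.

\section{Strongly clean von Neumann algebras}\label{sec:strong}

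The obstruction to strong cleanness is the following inequality, which is in the spirit of Fitting's lemma (compare \cite{N99}).

\begin{lemma}\label{lem:nil}
Let $T\in\CB(\CH)$, and let $P\in\CB(\CH)$ be an idempotent commuting with $T$ such that $T-P$ is invertible. If $\xi\in\CH$ and $T^n\xi=0$ for some $n\ge1$, then
\[
\|\xi\|\le\|(T-P)^{-1}\|\,\|(I-T)\xi\|.
\]
\end{lemma}

\begin{proof}
Since $(T-P)(I-P)=(I-P)T$, we have $(T-P)^n(I-P)\xi=(I-P)T^n\xi=0$. Hence $P\xi=\xi$, and so $(T-P)\xi=(T-I)\xi$.
\end{proof}

We apply the inequality to a direct sum of Jordan blocks, the test operator of \cite[Lemmas 2.2 and 2.3]{CHWYZ22}.

\begin{lemma}\label{lem:necessary}
If $\FA$ is not a finite direct sum of algebras of types $I_{n_i}$ with $n_i<\infty$, then $\FA$ is not strongly clean.
\end{lemma}

\begin{proof}
We first find mutually orthogonal nonzero projections $E_{n,j}\in\FA$, for $1\le j\le n<\infty$, such that $E_{n,1}\sim\dots\sim E_{n,n}$ for each $n$. By the type decomposition \cite[Theorem 6.5.2]{KR97}, either $\FA$ has nonzero summands of finite types $I_{k_1},I_{k_2},\dots$ with $k_1<k_2<\cdots$, or it has a nonzero summand that is properly infinite or of type II$_1$.

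In the first case the unit of the $n$th summand is a sum of $k_n\ge n$ equivalent projections, and we take $n$ of them. In the second case we use two standard facts \cite[Lemmas 6.3.3 and 6.5.6]{KR97}. A properly infinite projection is a sum of two, hence of any finite number of, orthogonal projections equivalent to it. A projection in a type II$_1$ algebra is a sum of any prescribed finite number of equivalent orthogonal projections. Start with the unit of the summand. At step $n$, cut the current projection into $n+1$ equivalent pieces, call $n$ of them $E_{n,1},\dots,E_{n,n}$, and pass the last one to the next step.

For $1\le j<n$ choose a partial isometry in $\FA$ from $E_{n,j}$ onto $E_{n,j+1}$. The initial projections are mutually orthogonal, and so are the final ones, so these partial isometries have a strong sum $T\in\FA$. If $\eta$ is a unit vector in $E_{n,1}\CH$, then $\eta,T\eta,\dots,T^{n-1}\eta$ are orthonormal and $T^n\eta=0$. Their sum $\xi$ satisfies
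\[
T^n\xi=0,\qquad \|\xi\|=\sqrt n,\qquad (I-T)\xi=\eta.
\]
If $T$ were strongly clean with idempotent $P$, Lemma \ref{lem:nil} would give $\|(T-P)^{-1}\|\ge\sqrt n$ for every $n$, which is impossible.
\end{proof}

For the converse we use Riesz idempotents, as in \cite[Lemma 2.6]{CHWYZ22}, but we work over the spectrum of the center, where no estimates are needed. Patching over clopen sets is familiar from Pierce sheaves; see \cite{B14} for its use with strongly clean matrices.

\begin{lemma}\label{lem:sufficient}
If $\FA$ is of type $I_n$ with $n<\infty$, then $\FA$ is strongly clean.
\end{lemma}

\begin{proof}
We have $\FA\cong C(X,M_n(\mathbb C))$, where $X$ is an extremally disconnected compact Hausdorff space \cite[Theorems 5.2.1 and 6.6.5]{KR97}. In particular, the clopen sets form a base of $X$. Let $T\in\FA$ and $x\in X$. Choose $r\in(0,1)$ such that the circle $\Gamma=\{z:|z|=r\}$ contains no eigenvalue of $T(x)$. The continuous function $(z,y)\mapsto\det(zI-T(y))$ has no zero on the compact set $\Gamma\times\{x\}$, hence none on $\Gamma\times Y$ for some clopen neighborhood $Y$ of $x$.

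Finitely many such sets $Y$ cover $X$, and by taking differences we can make them disjoint. It suffices to treat each of the resulting direct summands, so we may assume that the spectrum of $T$ misses one such circle $\Gamma$. Let $f$ equal $1$ inside $\Gamma$ and $0$ outside. The holomorphic functional calculus gives an idempotent $P=f(T)$ commuting with $T$. Since $0<r<1$, the function $z-f(z)$ has no zero off $\Gamma$, so $T-P$ is invertible.
\end{proof}

The classification now follows. The argument for its second part is known; see \cite[Theorem 2.2]{LZ11}.

\begin{nnumthm}{\ref{thm:strong}}
A von Neumann algebra $\FA$ is
\begin{enumerate}
\item strongly clean precisely when it is a finite direct sum of algebras of types $I_{n_i}$ with $n_i<\infty$;
\item strongly $*$-clean precisely when it is abelian.
\end{enumerate}
\end{nnumthm}

\begin{proof}
Strong cleanness passes to finite direct sums, so (1) follows from Lemmas \ref{lem:necessary} and \ref{lem:sufficient}.

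An abelian $\FA$ is of type $I_1$ and all its idempotents are projections, so it is strongly $*$-clean by (1). Conversely, let $\FA$ be strongly $*$-clean. Given an idempotent $Q\in\FA$, choose a projection $P$ commuting with $Q$ such that $Q-P$ is invertible. From $(Q-P)(Q+P-I)=0$ we get $Q=I-P$, so $Q$ is self-adjoint. Applying this to $Q=E+(I-E)SE$, where $E$ is a projection and $S\in\FA$, gives $(I-E)SE=0$. The same holds for $S^*$, so $SE=ESE=ES$. Thus every projection is central, and $\FA$ is abelian.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

The following standard lemma is also used in \cite[Lemma 2.1]{CMY26}.

\begin{lemma}\label{lem:real}
If $S\in\FA$ and $\RE S\ge cI$ with $c>0$, then $S$ is invertible in $\FA$ and $\|S^{-1}\|\le1/c$.
\end{lemma}

\begin{proof}
We have $\|S\xi\|\,\|\xi\|\ge\RE\langle S\xi,\xi\rangle\ge c\|\xi\|^2$, and likewise for $S^*$. So $S$ is bounded below by $c$ and has dense range. Its inverse commutes with $\FA'$ and therefore lies in $\FA$.
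\end{proof}

Given projections $E$ and $F=I-E$ in $\FA$, we write operators as matrices with respect to $E\CH\oplus F\CH$, allowing either summand to be zero. Inverses of diagonal entries are taken in $E\FA E$ and $F\FA F$. Every matrix $\left(\begin{smallmatrix}E&0\\ Y&0\end{smallmatrix}\right)$ is an idempotent. If $R$ and $D$ are invertible, then $\left(\begin{smallmatrix}R&B\\0&D\end{smallmatrix}\right)$ has the inverse $\left(\begin{smallmatrix}R^{-1}&-R^{-1}BD^{-1}\\0&D^{-1}\end{smallmatrix}\right)$.

\section{All von Neumann algebras are clean}\label{sec:clean}

\begin{nnumthm}{\ref{thm:clean}}
All von Neumann algebras are clean.
\end{nnumthm}

\begin{proof}
Let $T\in\FA$, let $E$ be the spectral projection of $\RE T$ for $(-\infty,1/2]$, and put $F=I-E$. Write
\[
T=\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}E&0\\C&0\end{pmatrix}+\begin{pmatrix}A-E&B\\0&D\end{pmatrix}.
\]
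The first summand is an idempotent. Since $\RE(E-A)\ge E/2$ and $\RE D\ge F/2$, Lemma \ref{lem:real} shows that the second is triangular with invertible diagonal, hence invertible.
\end{proof}

The lower left entry of the idempotent is at our disposal. To control the inverse, we choose it so that the two columns of $T-P$ have orthogonal ranges.

\begin{nnumthm}{\ref{thm:bound}}
For each $T\in\FA$, some idempotent $P\in\FA$ makes $T-P$ invertible with $\|(T-P)^{-1}\|\le2$.
\end{nnumthm}

\begin{proof}
Keep the notation above, and put $G=BD^{-1}$. Then $P=E+C+G^*(A-E)$ is an idempotent, and
\[
T-P=\begin{pmatrix}A-E&B\\-G^*(A-E)&D\end{pmatrix}
=\begin{pmatrix}E&G\\-G^*&F\end{pmatrix}\begin{pmatrix}A-E&0\\0&D\end{pmatrix}.
\]
The first factor has real part $I$. By Lemma \ref{lem:real}, the two factors have inverses of norm at most $1$ and $2$, respectively.
\end{proof}

\section{Questions and remarks}\label{sec:remarks}

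\begin{remark}
The triangular choice alone gives no uniform bound. For $T=\left(\begin{smallmatrix}0&t\\-t&1\end{smallmatrix}\right)$ with $t>0$ it yields $T-P=\left(\begin{smallmatrix}-1&t\\0&1\end{smallmatrix}\right)$, which is its own inverse and has norm at least $t$. The constant $2$ is optimal, as noted in \cite{CMY26}, because $(I/2-P)^2=I/4$ for every idempotent $P$.
\end{remark}

\begin{remark}
The construction in \cite[Lemma 2.2]{CMY26} uses the signs of the real parts of both corners. The two decompositions in Section \ref{sec:clean} use only their invertibility. In particular, for any projection $E$ such that $ETE-E$ and $FTF$ are invertible in their corners, the second decomposition gives an idempotent $P$ with
\[
\|(T-P)^{-1}\|\le\max\left\{\|(ETE-E)^{-1}\|,\ \|(FTF)^{-1}\|\right\}.
\]
\end{remark}

Strong cleanness does not force a C$^*$-algebra to have irreducible representations of bounded finite dimension. In the unitization of the compact operators on $l^2$, every element has countable spectrum. That spectrum misses some circle $|z|=r$ with $0<r<1$, so the element is strongly clean by the last step in the proof of Lemma \ref{lem:sufficient}. We do not know the answer to the following question.

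\begin{question}
Is there a structural description of the strongly clean unital C$^*$-algebras?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGOP98}
P. Ara, K. R. Goodearl, K. C. O'Meara, and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{B14}
W. Burgess, \emph{On strongly clean matrices over commutative clean rings}, arXiv:1401.2052 (2014).

\bibitem{CHWYZ22}
L. Cui, L. Huang, W. Wu, W. Yuan, and H. Zhang, \emph{On cleanness of von Neumann algebras}, J. Math. Anal. Appl. (2022). Numbering refers to the arXiv version, first posted in April 2021.

\bibitem{CMY26}
L. Cui, M. Ma, and W. Yuan, \emph{Cleanness and real rank zero in $C^*$-algebras}, arXiv:2611.15407 (2026).

\bibitem{HN01}
J. Han and W. K. Nicholson, \emph{Extensions of clean rings}, Comm. Algebra \textbf{29} (2001), 2589--2595.

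\bibitem{KR97}
R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras}, Vols. I and II, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{LZ11}
C. Li and Y. Zhou, \emph{On strongly $*$-clean rings}, J. Algebra Appl. \textbf{10} (2011), 1363--1370.

\bibitem{N77}
W. K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{N99}
W. K. Nicholson, \emph{Strongly clean rings and Fitting's lemma}, Comm. Algebra \textbf{27} (1999), 3583--3592.

\bibitem{V10}
L. Va\v{s}, \emph{$*$-Clean rings; some clean and almost clean Baer $*$-rings and von Neumann algebras}, J. Algebra \textbf{324} (2010), 3388--3400.

\bibitem{W72}
R. B. Warfield, Jr., \emph{Exchange rings and decompositions of modules}, Math. Ann. \textbf{199} (1972), 31--36.

\end{thebibliography}

\end{document}
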